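\documentclass{amsproc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newtheorem{hyp}{Hypothesis}[section]
\numberwithin{equation}{section}

\def\a{\alpha}
\def\s{\sigma}
\def\t{\theta}
\def\z{\zeta}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\CC{{\mathcal C}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Sine kernel universality for Gelfand-Tsetlin patterns]
{A short proof of Sine kernel universality for Gelfand-Tsetlin patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a uniformly random Gelfand-Tsetlin pattern of depth $n$ whose top level is
fixed. Metcalfe proved that, if the empirical distribution of the top level
converges, then the particles in the bulk of a level $q_n \sim \a n$,
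$\a \in (0,1)$, are asymptotically described by the Sine kernel.

We give a short proof of this theorem. The correlation kernel is a derivative of the
polynomial which interpolates a truncated power at the particles of the top level. On
a suitable circle this polynomial, divided by a monomial, is close to the indicator
function of an arc, and Cauchy's formula turns the indicator into the Sine kernel.
The error is bounded using one integration by parts and Parseval's identity. The
bound is explicit and holds for finite $n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{secI}

Compressing a Hermitian matrix to a random subspace has a strong smoothing effect on
its spectrum. Let $B_n$ be an $n \times n$ Hermitian matrix with eigenvalues
$x^{(n)} \in \CC_n$, where $\CC_r := \{y \in \R^r : y_1 > \cdots > y_r\}$, and let
$U_n$ be a Haar distributed unitary matrix. Write $\lambda^{(r)}$ for the
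eigenvalues, in decreasing order, of the top left $r \times r$ corner of
$U_n B_n U_n^\ast$. Consecutive levels interlace, so that
$(\lambda^{(1)},\ldots,\lambda^{(n)})$ is a {\em Gelfand-Tsetlin pattern}.
Baryshnikov, \cite{Bar}, showed that it is uniformly distributed among the patterns
with top level $x^{(n)}$.

Suppose that the empirical distribution of $x^{(n)}$ converges to $\mu$, and that
$q_n/n \to \a \in (0,1)$. On the global scale, $\lambda^{(q_n)}$ is then described by
a measure $\mu_\a$ which is known from free probability. The local behaviour was
determined by Collins, \cite{Col}, when $B_n$ is a projection, and by Metcalfe,
\cite{Met}, for general $\mu$. In outline (the precise statement is Theorem
\ref{thSine}), Metcalfe's result reads:

\begin{thm}
\label{thI}
Let $K_n$ be the correlation kernel of $\lambda^{(q_n)}$. There is an explicit open
set, which carries the absolutely continuous part of $\mu_\a$ and on which $\mu_\a$
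has a positive density $\rho_\a$, such that, for every $c$ in this set and up to a
conjugation of the kernel,
$$
\frac1{n\rho_\a(c)} K_n \left( c + \frac{u}{n\rho_\a(c)},
c + \frac{v}{n\rho_\a(c)} \right) \to \frac{\sin(\pi(v-u))}{\pi(v-u)}.
$$
\end{thm}

The proof in \cite{Met} finds the kernel of the whole pattern and writes it as a
double contour integral. Each contour is cut into five pieces in each half-plane, a
Gaussian approximation is made near the saddle points, and the other pieces are
estimated separately. Saddle point analyses of related kernels are given by Petrov,
\cite{Pet}, and Gorin, \cite{Gor}, for discrete patterns, by Claeys, Neuschel and
Venker, \cite{CNV}, for Gaussian perturbations of a fixed matrix, and by Himwich,
\cite{Him}, for the GUE minor process started from a fixed level. Himwich also
rederives the kernel of \cite{Met}, and Collins and Metcalfe, \cite{CM}, estimate it
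outside the bulk.

Our purpose is to prove Metcalfe's theorem with no splitting of contours, no Gaussian
approximation of an integral, and no estimate on the length or shape of a path. We
reduce it to an inequality for a single Lagrange interpolation polynomial on a circle
(Proposition \ref{prArc}). The interpolation error is a product of two factors. The
first is small in $L^2$ by the concavity of the logarithm. The $k^\text{th}$ Fourier
coefficient of the second is at most $2/|k+\frac12|$, by an integration by parts
along a path of steepest ascent.

Several ingredients are borrowed. The kernel, the use of the exact saddle point for
finite $n$, and the circle through that point come from \cite{Met}. Obtaining the
Sine kernel as a residue where two contours cross is the method of Okounkov,
\cite{Oko}, and paths of steepest descent are used for an arbitrary discrete top
level in \cite{Gor}. The integration over levels in Section \ref{secDet} is a variant
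of the spline computations of Olshanski, \cite{Ols}, and Faraut, \cite{Far}.
Integrating by parts against a monotone factor is the device behind van der Corput's
lemma. What we believe to be new is the Fourier estimate of Lemma \ref{lemFourier},
and the resulting bound for finite $n$ in Theorem \ref{thFin}.

Sections \ref{secDRPF} and \ref{secfp} collect the background, Section \ref{secR}
states the results, and Section \ref{secEx} gives an example. The kernel is derived
in Section \ref{secDet} and analysed in Section \ref{secProof}. No result of
\cite{Met} is assumed. Apart from elementary complex analysis, the proof of Theorem
\ref{thSine} relies only on Baryshnikov's formula (\ref{eqBar}) and on Lemma
\ref{lemBio}.

\subsection{Determinantal random point fields}
\label{secDRPF}

A random configuration of $q$ points in an interval $[a,b]$ is {\em determinantal},
with {\em correlation kernel} $K$, if its $k^\text{th}$ correlation function with
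respect to Lebesgue measure equals $\det[K(y_i,y_j)]_{i,j=1}^k$ for every $k \le q$.
In particular $K(y,y)\,dy$ is the expected counting measure of the points. A {\em
conjugation} $K(u,v) \mapsto K(u,v) g(v)/g(u)$ changes none of these determinants. We
use the standard criterion (see Borodin, \cite{Bor}, or Proposition 2.11 of
Johansson, \cite{Joh}):

\begin{lem}
\label{lemBio}
Let $\phi_k, \psi_k$, $0 \le k < q$, be bounded measurable functions with
$\int_a^b \phi_k \psi_l = \delta_{kl}$. A random element of $\CC_q \cap [a,b]^q$ with
density proportional to $\det[\phi_k(y_i)] \det[\psi_k(y_i)]$ is determinantal, with
kernel $\sum_k \phi_k(u) \psi_k(v)$.
\end{lem}

\subsection{Global asymptotic behaviour}
\label{secfp}

Fix $a<b$. We work in the setting of \cite{Met}:

\begin{hyp}
\label{hyp}
For each $n$, $x^{(n)} \in \CC_n \cap [a,b]^n$ and $q_n \in \{1,\ldots,n\}$. As
$n \to \infty$, $q_n/n \to \a \in (0,1)$, and $\frac1n \sum_j \delta_{x_j^{(n)}}$
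converges weakly to a probability measure $\mu$ which is not a point mass.
\end{hyp}

Let $\HH$ be the open upper half-plane, and let $G_\nu(z) := \int (z-x)^{-1} \nu[dx]$
be the Cauchy transform of a measure $\nu$. The next two facts serve only to
interpret the limit, in Proposition \ref{prAa}. First, the expectation of
$\frac1n \sum_i \delta_{\lambda_i^{(q_n)}}$ converges weakly to $\mu_\a$, which is
$\a$ times the image of the free convolution power $\mu^{\boxplus 1/\a}$ under
$x \mapsto \a x$ (Voiculescu, \cite{Voi}, and Nica and Speicher, \cite{NS}, lecture
14). Second, the subordination formula for free convolution powers (Belinschi and
Bercovici, \cite{BB}) takes the form
\begin{equation}
\label{eqSub}
G_{\mu_\a}(z) = G_\mu \left( z + \frac{1-\a}{G_{\mu_\a}(z)} \right),
\qquad z \in \HH.
\end{equation}

\subsection{Statement of the main result}
\label{secR}

Write $q = q_n$, $x = x^{(n)}$ and $m := n-q$, and suppose that $1 \le m \le n-1$. For
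$u \in \R$, let $L_u$ be the polynomial of degree less than $n$ which satisfies
$$
L_u(x_j) = (x_j-u)_+^{m-1}, \qquad j \in \{1,\ldots,n\},
$$
where $t_+^k := t^k 1_{t>0}$. Proposition \ref{prDet} shows that $\lambda^{(q)}$ is
determinantal with kernel
\begin{equation}
\label{eqK}
K_n(u,v) := \frac{L_u^{(m)}(v)}{(m-1)!}
= \sum_{j=1}^n \frac{(x_j-u)_+^{m-1}}{(m-1)!} \, \frac{\partial^m}{\partial v^m}
\prod_{i \ne j} \frac{v-x_i}{x_j-x_i}.
\end{equation}
For $m \ge 2$ this is exactly the kernel $K_n((q,u),(q,v))$ of \cite{Met}. The only
difference in appearance is that, when $v>u$, the formula given there has
$(x_j-u)_+^{m-1} - (x_j-u)^{m-1}$ in place of $(x_j-u)_+^{m-1}$. This changes $L_u$
by a polynomial of degree $m-1$, and so does not change $L_u^{(m)}$.

Let $A_\a$ be the set of those $c \in (a,b)$ for which the equation
\begin{equation}
\label{eqSaddle}
w \, G_\mu(w+c) = 1-\a
\end{equation}
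has a solution $w \in \C \setminus \R$. The following is Theorem 1.6 in the arXiv
version of \cite{Met}, apart from the last sentence, which comes at no extra cost:

\begin{thm}
\label{thSine}
Assume Hypothesis \ref{hyp}, and let $c \in A_\a$. Then equation (\ref{eqSaddle}) has
exactly two non-real solutions, $w_{\a,c} \in \HH$ and $\overline{w_{\a,c}}$. Define
$$
\rho_\a(c) := - \frac{1-\a}{\pi} \Im (w_{\a,c}^{-1}) > 0, \qquad
C_{\a,c} := \exp \left( \pi \frac{\Re (w_{\a,c}^{-1})}{\Im (w_{\a,c}^{-1})} \right).
$$
For all compact $U,V \subset \R$,
$$
\lim_{n \to \infty} \sup_{u \in U, v \in V} \left|
\frac{(C_{\a,c})^{v-u}}{n\rho_\a(c)}
K_n \left( c + \frac{u}{n\rho_\a(c)}, c + \frac{v}{n\rho_\a(c)} \right)
- \frac{\sin(\pi(v-u))}{\pi(v-u)} \right| = 0.
$$
The same holds if the base point $c$ in the two arguments of $K_n$ is replaced by any
sequence $c_n \to c$.
\end{thm}

We deduce it from an inequality in which $n$ is fixed and $x \in \CC_n$ is arbitrary:

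\begin{thm}
\label{thFin}
Let $2 \le m \le n-1$ and $u \in \R$. Suppose that $\z = |\z| e^{i\t} \in \HH$
satisfies
\begin{equation}
\label{eqZeta}
\sum_{j=1}^n p_j = m - \frac12, \qquad \mbox{where } \; p_j := \frac{\z}{\z+u-x_j},
\end{equation}
and set $\s := \sin^2\t \sum_j (\Im p_j)^2$. Then, for all $d \in \R$ with
$|d|<|\z|$,
$$
\left| K_n(u,u+d) - \frac{m}{2\pi i} \int_{1/\z}^{1/\bar\z} \frac{dt}{(1-td)^{m+1}}
\right| \le \frac{4m}{|\z| \, \s^{1/4}} \left( 1 - \frac{|d|}{|\z|} \right)^{-m-1},
$$
where the integral is along the line segment.
\end{thm}

Note that $\s>0$, since $p_j$ is real only when $x_j = u$. The next statement
connects Theorem \ref{thSine} with Theorem \ref{thI}. It is not used later.

\begin{prop}
\label{prAa}
Assume Hypothesis \ref{hyp}. The set $A_\a$ is open, the restriction of $\mu_\a$ to
$A_\a$ has density $\rho_\a$, and the absolutely continuous part of $\mu_\a$ vanishes
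outside $A_\a$.
\end{prop}

\begin{proof}
The left side of (\ref{eqSaddle}) is analytic in $w \in \HH$, is continuous in
$(w,c)$, and tends to $1 \ne 1-\a$ as $w \to i\infty$. Hence $A_\a$ is open by
Hurwitz's theorem. By Theorem \ref{thSine}, $\frac1n K_n(c_n,c_n) \to \rho_\a(c)$
whenever $c_n \to c \in A_\a$. Thus the density of the expected empirical measure
converges to $\rho_\a$ locally uniformly in $A_\a$, which gives the second claim.
Finally, for almost every $c \in (a,b)$, $G_{\mu_\a}(c+i\epsilon)$ has a finite limit
$g$ as $\epsilon \downarrow 0$, and $-\frac1\pi \Im g$ is the density of the
absolutely continuous part at $c$. If this density is positive, then (\ref{eqSub})
shows that $w = (1-\a)/g \in \HH$ solves (\ref{eqSaddle}), and so $c \in A_\a$.
\end{proof}

\subsection{An example}
\label{secEx}

Take $\mu = \frac12(\delta_{-1}+\delta_1)$. Equation (\ref{eqSaddle}) becomes
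$\a w^2 + (2\a-1)cw + (1-\a)(1-c^2) = 0$, which has discriminant $c^2 - 4\a(1-\a)$.
Therefore
$$
A_\a = \{c : c^2 < 4\a(1-\a)\}, \qquad
\rho_\a(c) = \frac{\sqrt{4\a(1-\a)-c^2}}{2\pi(1-c^2)}.
$$
Up to an affine change of variable, this is a case of the Jacobi limit in \cite{Col}.

\section{Determinantal structure of a single level}
\label{secDet}

Let $\Delta_r(y) := \prod_{i<j}(y_i-y_j)$. Proposition 4.2 of Baryshnikov,
\cite{Bar}, states that, given $\lambda^{(r)} = y \in \CC_r$, the level
$\lambda^{(r-1)}$ has density
\begin{equation}
\label{eqBar}
(r-1)! \, \frac{\Delta_{r-1}(y')}{\Delta_r(y)} \;
1_{y_1 \ge y_1' \ge y_2 \ge \cdots \ge y_{r-1}' \ge y_r}.
\end{equation}

\begin{prop}
\label{prDet}
Let $x \in \CC_n \cap [a,b]^n$, $1 \le q \le n-1$ and $m = n-q$. Then $\lambda^{(q)}$
is determinantal, with the kernel given in equation (\ref{eqK}).
\end{prop}

\begin{proof}
For $y \in \CC_q \cap [a,b]^q$, let $D_m(y)$ be the $n \times n$ determinant whose
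$j^\text{th}$ row is
$$
\left( 1, \; x_j, \; \ldots, \; x_j^{m-1}, \; (x_j-y_1)_+^{m-1}, \; \ldots, \;
(x_j-y_q)_+^{m-1} \right).
$$
We first show, by induction on $m$, that the density of $\lambda^{(q)}$ is
proportional to $\Delta_q(y) D_m(y)$. When $m=1$, each column consists of ones
followed by zeros. The determinant therefore vanishes unless $x_i > y_i \ge x_{i+1}$
for all $i$, in which case it is a non-zero constant. This agrees with (\ref{eqBar}).

To pass from level $q$ to level $q-1$, equation (\ref{eqBar}) tells us to integrate
$D_m(y)$ over $y_i \in [y_i',y_{i-1}']$, where $y_0' := b$ and $y_q' := a$, and to
multiply by $\Delta_{q-1}(y')$. The integration replaces the column containing $y_i$
by
$$
\tfrac1m \left[ (x_j-y_i')_+^m - (x_j-y_{i-1}')_+^m \right].
$$
Since $(x_j-b)_+ = 0$, taking partial sums of these $q$ columns gives the columns
$\frac1m (x_j-y_i')_+^m$. The last of them is $\frac1m (x_j-a)^m$, which equals
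$\frac1m x_j^m$ modulo the first $m$ columns. The integral is thus a constant
multiple of $D_{m+1}(y')$, which completes the induction.

Now write $L_u(w) = \sum_{k<n} c_k(u) w^k$. The column containing $y_i$ is
$\sum_k c_k(y_i) x_j^k$, and so
$$
D_m(y) = \det[x_j^k]_{1 \le j \le n, \; 0 \le k < n} \;
\det[c_{m+k}(y_i)]_{1 \le i \le q, \; 0 \le k < q}.
$$
Also $K_n(u,v) = \sum_{k<q} \phi_k(u) v^k$, where $\phi_k$ is a non-zero constant
multiple of $c_{m+k}$. Hence the density of $\lambda^{(q)}$ is proportional to
$\det[\phi_k(y_i)] \det[y_i^k]$. By Lemma \ref{lemBio}, it remains to check that
$\int_a^b \phi_k(u) u^l du = \delta_{kl}$ for $0 \le k,l < q$. On $[a,b]$, the
function
$$
g(w) := \int_a^b \frac{(w-u)_+^{m-1}}{(m-1)!} \, u^l \, du
$$
is a polynomial of degree $m+l<n$ with $g^{(m)}(w) = w^l$. It is therefore its own
interpolant at $x_1,\ldots,x_n$, and (\ref{eqK}) gives
$\int_a^b K_n(u,v) u^l du = g^{(m)}(v) = v^l$. Comparing coefficients finishes the
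proof.
\end{proof}

\section{Proof of Theorem \ref{thSine}}
\label{secProof}

We begin with the first assertion of the theorem.

\begin{lem}
\label{lemUnique}
Equation (\ref{eqSaddle}) has at most one solution in $\HH$.
\end{lem}

\begin{proof}
Put $p_w(y) := w/(w+c-y)$, so that (\ref{eqSaddle}) reads $\int p_w \, d\mu = 1-\a$.
The identity $(w-z) p_w p_z = w p_z - z p_w$ shows that
$\int p_w p_z \, d\mu = 1-\a$ for any two distinct non-real solutions $w$ and $z$.
Suppose that $w,z \in \HH$ are distinct solutions. Then $w,z,\bar w,\bar z$ are four
distinct solutions, and so
$$
\int |p_w - p_{\bar z}|^2 d\mu
= \int (p_w p_{\bar w} - p_w p_z - p_{\bar z} p_{\bar w} + p_{\bar z} p_z) \, d\mu = 0.
$$
Since $\mu \ne \delta_c$, we have $p_w(y) = p_{\bar z}(y)$ for some $y \ne c$. This
forces $w = \bar z$, which is impossible.
\end{proof}

Next consider the setting of Theorem \ref{thFin}. The change of variable
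$y \mapsto (y-u)/|\z|$ leaves each $p_j$ unchanged and multiplies both sides of the
required inequality by $|\z|$. In proving that theorem we may therefore assume that
\begin{equation}
\label{eqNorm}
u = 0, \qquad \z = e^{i\t}, \qquad \t \in (0,\pi).
\end{equation}
Write $L := L_0$. Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the norms for the uniform
probability measure on the unit circle, and let $\chi$ be the indicator function of
the arc $\{e^{i\varphi} : |\varphi|<\t\}$. Both theorems follow from the next
estimate, which is proved in Section \ref{secC}.

\begin{prop}
\label{prArc}
Under the assumptions of Theorem \ref{thFin} and the normalisation (\ref{eqNorm}),
$$
\| w^{1-m} L(w) - \chi(w) \|_1 \le 4 \s^{-1/4}.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thFin}]
Assume (\ref{eqNorm}). For $|d|<1$, Cauchy's formula gives
$$
K_n(0,d) = \frac{m}{2\pi i} \oint_{|w|=1} \frac{L(w) \, dw}{(w-d)^{m+1}}
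= \frac{m}{2\pi i} \oint_{|w|=1} \frac{w^{1-m} L(w)}{(1-d/w)^{m+1}} \, \frac{dw}{w^2}.
$$
By Proposition \ref{prArc}, replacing $w^{1-m}L(w)$ by $\chi(w)$ changes this by at
most $4m\s^{-1/4}(1-|d|)^{-m-1}$. What is left is an integral along the arc from
$\bar\z$ to $\z$. The substitution $t = 1/w$ turns it into the stated integral, whose
path may be straightened because the integrand is analytic for $|t| \le 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thSine}]
The solutions of (\ref{eqSaddle}) come in conjugate pairs, so the first assertion
follows from Lemma \ref{lemUnique}. Abbreviate $w_0 = w_{\a,c}$, $\rho = \rho_\a(c)$
and $C = C_{\a,c}$, and note that
\begin{equation}
\label{eqEnd}
\frac{1-\a}{\rho \, w_0} = - \log C - i\pi.
\end{equation}
Take any sequence $u_n \to c$ and any bounded real sequence $s_n$, and put
$d_n := s_n/(n\rho)$. It suffices to show that
\begin{equation}
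\label{eqGoal}
\frac1{n\rho} K_n(u_n,u_n+d_n) = C^{-s_n} \frac{\sin(\pi s_n)}{\pi s_n} + o(1).
\end{equation}

Let $m = n-q_n$, so that $m/n \to 1-\a$, and $2 \le m \le n-1$ for large $n$. The
functions
$$
w \mapsto \frac1n \sum_{j=1}^n \frac{w}{w+u_n-x_j^{(n)}} - \frac{m-\frac12}{n}
$$
are locally uniformly bounded in $\HH$, and converge pointwise to
$wG_\mu(w+c) - (1-\a)$ by Hypothesis \ref{hyp}. The convergence is thus locally
uniform. The limit has $w_0$ as its only zero, and so Hurwitz's theorem provides
solutions $\z_n \to w_0$ of (\ref{eqZeta}) with $u = u_n$. The corresponding values
of $\s$ satisfy
$$
\frac{\s_n}{n} \to \sin^2(\arg w_0) \int
\left( \frac{(c-y) \Im w_0}{|w_0+c-y|^2} \right)^2 \mu[dy] > 0.
$$
Since $m d_n$ is bounded, Theorem \ref{thFin} now gives
\begin{align*}
\frac1{n\rho} K_n(u_n,u_n+d_n)
&= \frac{m}{2\pi i \, n\rho} \int_{1/\z_n}^{1/\bar\z_n} \frac{dt}{(1-td_n)^{m+1}}
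+ O(n^{-1/4}) \\
&= \frac{1-\a}{2\pi i \, \rho} \int_{1/w_0}^{1/\bar w_0} e^{(1-\a) s_n t/\rho} \, dt
+ o(1).
\end{align*}
By (\ref{eqEnd}), the substitution $(1-\a)t/\rho = -\log C + i\tau$ turns the last
integral, with its prefactor, into
$C^{-s_n} \frac1{2\pi} \int_{-\pi}^\pi e^{i s_n \tau} d\tau$. This proves
(\ref{eqGoal}).
\end{proof}

\subsection{Calculations}
\label{secC}

It remains to prove Proposition \ref{prArc}. Throughout, we assume (\ref{eqZeta}),
(\ref{eqNorm}) and $2 \le m \le n-1$, and we write $P(z) := \prod_j (z-x_j)$. For
$|w|=1$ with $w \ne \z$, define
$$
I(w) := \int_0^{\z\infty} \frac{z^{m-1}}{P(z)} \, \frac{dz}{z-w},
$$
where the integral is along the ray from $0$ through $\z$. The integrand is analytic
at $0$, because $m \ge 2$ and the zeros of $P$ are simple, and it is $O(|z|^{-2})$ at
infinity. Integrate it around the boundary of the sector $|\arg z|<\t$. Lagrange's
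formula shows that the residues at the positive $x_j$ add up to $-L(w)/P(w)$, and $w$
is a further pole in the sector precisely when $\chi(w)=1$. Hence, for all but
finitely many $w$ on the circle,
\begin{equation}
\label{eqHermite}
L(w) - w^{m-1}\chi(w) = \frac{P(w)}{2\pi i} \left( I(w) - \overline{I(\bar w)} \right).
\end{equation}
This is a form of Hermite's remainder formula. We bound the two factors on the right
in turn.

\begin{lem}
\label{lemCircle}
For all $\varphi \in [0,\pi]$,
$$
|P(e^{\pm i\varphi})|^2 \le |P(\z)|^2 \exp \left( - \s (\varphi-\t)^2/45 \right).
$$
Consequently $\|P\|_2 \le 2 \s^{-1/4} |P(\z)|$.
\end{lem}

\begin{proof}
Since $\Im p_j = - x_j \sin\t/|\z-x_j|^2$, we have
$$
\frac{|e^{\pm i\varphi}-x_j|^2}{|\z-x_j|^2} = 1+y_j, \qquad \mbox{where } \;
y_j := 2 \, \frac{\cos\varphi - \cos\t}{\sin\t} \, \Im p_j.
$$
The imaginary part of (\ref{eqZeta}) gives $\sum_j y_j = 0$. The inequality of the
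arithmetic and geometric means therefore shows already that
$|P(e^{\pm i\varphi})| \le |P(\z)|$.

To quantify this, note that $|\z-x_j| \ge \sin\t$, and so
$1+y_j \le (1+2/\sin\t)^2 \le M := 9/\sin^2\t$. For $0 \le 1+y \le M$ we have
$1+y \le \exp(y - y^2/(2M))$, because $y - \log(1+y) = \int_0^y \frac{t}{1+t} dt$.
Moreover
$$
|\cos\varphi - \cos\t| = 2 \sin\frac{\varphi+\t}2 \left| \sin\frac{\varphi-\t}2 \right|
\ge \sin\t \; \frac{|\varphi-\t|}{\pi},
$$
where we used $2\sin\frac{\varphi+\t}2 \ge \sin\varphi + \sin\t$. Therefore
$$
\prod_j (1+y_j) \le \exp \bigg( - \frac1{2M} \sum_j y_j^2 \bigg)
\le \exp \left( - \frac{2\s}{9\pi^2} (\varphi-\t)^2 \right),
$$
and $9\pi^2/2 < 45$. Integrating over $\varphi$ gives
$\|P\|_2^2/|P(\z)|^2 \le \sqrt{45/(\pi\s)} \le 4\s^{-1/2}$.
\end{proof}

\begin{lem}
\label{lemFourier}
The Fourier coefficients
$I_k := \frac1{2\pi} \int_{-\pi}^\pi I(e^{i\varphi}) e^{-ik\varphi} d\varphi$ satisfy
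$$
|I_k| \le \frac{2}{|k+\frac12| \, |P(\z)|}, \qquad k \in \Z.
$$
Consequently $\|I\|_2 \le 2\pi/|P(\z)|$.
\end{lem}

\begin{proof}
The ray crosses the circle transversally, so $|z-w|^{-1}$ is locally integrable on
their product and Fubini's theorem applies. Expanding $(z-w)^{-1}$ in a geometric
series, separately for $|z|>1$ and $|z|<1$, we find
\begin{equation}
\label{eqIk}
I_k = \int_\z^{\omega} \frac{z^{m-k-2}}{P(z)} \, dz, \qquad \mbox{where } \;
\omega := \begin{cases} \infty & \mbox{if } k \ge 0, \\ 0 & \mbox{if } k<0. \end{cases}
\end{equation}
The integrand is rational and its poles are real. It is analytic at $0$ when $k<0$,
and it is $O(|z|^{-2})$ at infinity when $k \ge 0$. We may therefore integrate along
any path from $\z$ to $\omega$ in the closed upper half-plane which avoids the poles.

To choose the path, put $R(z) := z^{1/2-m} P(z)$, using the principal branch on the
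closed upper half-plane. We claim that there is a continuous, piecewise smooth path
$z(t)$, $0 \le t \le 1$, in the closed upper half-plane (with $\infty$ adjoined),
such that
\begin{equation}
\label{eqPath}
z(1) = \z, \qquad z(0) = \omega, \qquad \frac{R(\z)}{R(z(t))} = t,
\end{equation}
and which lies in $|z| \le 1$ if $\omega = 0$, and in $|z| \ge 1$ if
$\omega = \infty$.

Indeed, $S(z) := z^{1-2m} P(z)^2$ is a rational function with real coefficients,
whose poles are $0$ and $\infty$. Equation (\ref{eqZeta}) says that $S'(\z) = 0$, and
Lemma \ref{lemCircle} says that the restriction of $|S|$ to the unit circle has a
non-degenerate global maximum at $\z$. Thus $\z$ is a simple saddle point, and the
tangent to the circle is a direction of descent. It follows that the two opposite
arcs of steepest ascent from $\z$, on which $S(z)/S(\z) \ge 1$, leave on opposite
sides of the circle. A non-constant rational function is a branched covering of the
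sphere. Each arc therefore continues as a solution of $S(z(t)) = S(\z)/t^2$ until
$t=0$, where it reaches a pole (at a critical point of $S$, continue along any
branch). Neither path returns to the circle, since $|S| \le |S(\z)|$ there. Hence the
inner path ends at $0$ and the outer path ends at $\infty$. If a path meets the real
line at some $t>0$, then $S(\z)$ is real, so $\overline{z(t)}$ solves the same
equation, and we replace $z(t)$ by $\overline{z(t)}$ wherever $\Im z(t)<0$. Taking
square roots gives (\ref{eqPath}), by continuity. This proves the claim.

For $t>0$ the path avoids $0$ and the zeros of $P$, so it may be used in
(\ref{eqIk}). Put $s := -k-\frac12$. The integrand is $z^{s-1}/R(z)$, and an
integration by parts gives
$$
R(\z) \, I_k = \int_{t=1}^{t=0} t \; d\left( \frac{z(t)^s}{s} \right)
= \frac1s \left( \int_0^1 z(t)^s \, dt - \z^s \right).
$$
Now $s>0$ on the inner path and $s<0$ on the outer path, so $|z(t)^s| \le 1$ in both
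cases. As $|R(\z)| = |P(\z)|$, the bound on $I_k$ follows. The bound on $\|I\|_2$
follows from Parseval's identity, since $\sum_{k \in \Z} (k+\frac12)^{-2} = \pi^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prArc}]
Equation (\ref{eqHermite}), the Cauchy-Schwarz inequality, and Lemmas \ref{lemCircle}
and \ref{lemFourier} give
$$
\| w^{1-m} L(w) - \chi(w) \|_1 \le \frac1\pi \|P\|_2 \|I\|_2 \le 4\s^{-1/4},
$$
as required.
\end{proof}

\begin{rem}
The shift by $\frac12$ in (\ref{eqZeta}) disappears in the limit. Its purpose is to
keep the exponent $s$ away from zero, so that one estimate covers every Fourier
coefficient.
\end{rem}

\end{document}
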